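\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Freezing of dark state polariton collapses and revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown theoretically that the collapses and revivals of light stored in an unpolarized alkali gas can be halted by switching the direction of a magnetic field. A quarter of a Larmor period in a transverse field carries every Zeeman component of the dark-state polariton onto a field-insensitive coherence. For opposite Land\'{e} factors the stored state is then exactly immune to variations in the strength of a holding field, at any optical depth and photon number. No pulse of smaller area has this effect, and in $^{85}$Rb and Cs no fixed field does. With the nuclear and quadratic Zeeman shifts included, a simple sequence bounds the magnetic loss of a $^{85}$Rb polariton by 6\% after one second in any static stray field below 1~mG.
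\end{abstract}
\maketitle

Quantum repeaters based on atomic ensembles must hold an excitation for as long as it takes to distribute entanglement \cite{briegel,duan}. In a memory based on electromagnetically induced transparency (EIT), this excitation is the spin wave part of a dark-state polariton \cite{fleischhauer}. If the gas is unpolarized, the spin wave contains several hyperfine coherences, which precess at different rates in a magnetic field. Jenkins {\it et al.} predicted that the retrieved signal would therefore collapse and revive \cite{jenkins}, and Matsukevich {\it et al.} observed the effect in $^{85}$Rb \cite{matsukevich}. Their signal was available only near multiples of half the Larmor period. It decayed over several periods, which they attributed to field gradients.

Most later remedies work by selecting sublevels. One may keep the components that happen to be field insensitive and lose the others \cite{zhao}, or remove the sensitive ones from resonance with a larger field \cite{xu}. One may also pump the atoms into a clock state. Together with a magic field and microwave decoupling, this gives storage times of many seconds \cite{dudin}. Gosar {\it et al.} addressed the collapses directly, and reduced their relative depth to 25\% by partial pumping and frequency selection \cite{gosar}. Active cancellation of the ambient field also continues to be developed \cite{li}. To our knowledge, none of these methods makes the whole polariton of an unpolarized gas insensitive to the field.

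The work closest in spirit is that of K\"{o}rber {\it et al.}, who used Raman pulses to move the qubit of a single atom into an insensitive pair of states and back \cite{korber}. Jiang {\it et al.} used a similar transfer against motional dephasing of a spin wave \cite{jiang}. It is also known that the opposite Land\'{e} factors of the two hyperfine levels allow them to be rotated independently \cite{merkel}, and that continuous radio-frequency dressing can protect several hyperfine transitions at once \cite{sinuco}.

In this Letter we combine the idea of a transfer with the opposite Land\'{e} factors, and show that one dc field pulse protects all the components of the polariton together. The revival cycle can thus be paused and later resumed, with no optical pumping, no microwaves, and no drive during the pause. We prove that the pause is exact in the Zeeman model of Refs.~\cite{jenkins,matsukevich}, and that the pulse area is the least possible. We then bound the loss for Breit-Rabi level shifts and a stray field of arbitrary direction.

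We consider an alkali atom of nuclear spin $I$, with ground levels $|a\rangle$ and $|b\rangle$ of angular momenta $F_a=K\equiv I+1/2$ and $F_b=K-1$. The atoms start in $|b\rangle$. The signal field couples $|b\rangle$ to an excited level $|c\rangle$, and the control field couples $|a\rangle$ to $|c\rangle$. Atomic positions follow prescribed trajectories, and the Zeeman shifts during writing and reading are neglected. We set $\hbar=1$ and work in the frame rotating at the hyperfine splitting $\Delta$. If the nuclear and quadratic shifts are ignored for the moment, the Hamiltonian during storage is
\begin{equation}
H=\gamma Z\,\mathbf{B}\cdot\mathbf{F},
\label{H}
\end{equation}
where $Z=+1$ in level $|a\rangle$, $Z=-1$ in level $|b\rangle$, and $\gamma=(g_J-g_I)\mu_B/2K$. The Larmor period is $T_L=2\pi/\gamma B$.

A spin wave is created by a phased sum over the atoms of a single-atom operator $X$ that maps level $|b\rangle$ into level $|a\rangle$. We normalize it by $\|X\|_2^2\equiv\mathrm{Tr}\,X^\dagger X=1$. The dark-state condition is $V_cX\propto V_s$, where $V_s$ and $V_c$ are the dipole coupling matrices of the signal and control fields. When both fields propagate along $z$ with $\sigma_+$ polarization,
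\begin{equation}
X=\sum_m\sqrt{w_m}\,|a,m\rangle\langle b,m|,
\label{X}
\end{equation}
with weights $w_m$ given by squared ratios of Clebsch-Gordan coefficients \cite{jenkins}. For $F_c=F_a$ one has $w_m\propto(K+m)/(K-m)$. In the experiment of Ref.~\cite{matsukevich}, $K=3$ and $(w_{-2},\dots,w_2)=(2,5,10,20,50)/87$.

The magnetic field acts on the two levels through unitary operators $U_a$ and $U_b$. It leaves the unpolarized initial state unchanged and replaces $X$ by $U_aXU_b^\dagger$. The fraction of the excitation that remains in the stored polariton mode is
\begin{equation}
\eta=\left|\left\langle\mathrm{Tr}\,X^\dagger U_aXU_b^\dagger\right\rangle\right|^2,
\label{eta}
\end{equation}
where the brackets denote an average over the atoms, weighted by the mode intensity, and over field fluctuations. In a uniform field this is the retrieval formula of Refs.~\cite{jenkins,matsukevich}. For a field along $z$ it gives $\eta=|\sum_mw_m\langle e^{-2im\phi}\rangle|^2$ with $\phi=\gamma\int B\,dt$. Once gradients have spread the phase $\phi$, only $\eta=w_0^2\simeq0.013$ remains.

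For $F_b\geq2$, no choice of polarizations or of a fixed field direction $\mathbf{n}$ avoids the collapse. To see this, quantize along $\mathbf{n}$. The coherence $|a,m'\rangle\langle b,m|$ has frequency $(m+m')\gamma B$, so $\eta=1$ at all times only if $m+m'$ has a single value $k$ throughout $X$. The dark-state condition then makes $V_s|b,m\rangle$ a multiple of $V_c|a,k-m\rangle$. A dipole transition changes the magnetic quantum number by at most one. Hence $V_s|b,m\rangle=0$ unless $|2m-k|\leq2$, which holds for at most three values of $m$.

On the other hand, $V_s$ annihilates at most one sublevel. For $F_c=F_b+1$ it annihilates none, since no Clebsch-Gordan coefficient vanishes. For $F_c=F_b$ it is proportional to $\mathbf{e}\cdot\mathbf{F}$, where $\mathbf{e}$ is the signal polarization. Any two sublevels include one with $m\neq0$, one with $m\neq F_b$, and one with $m\neq-F_b$, so annihilating both would force all three spherical components of $\mathbf{e}$ to vanish. We conclude that $2F_b+1\leq4$, which excludes $^{85}$Rb and Cs.

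The obstacle disappears if the field direction is changed during storage. We apply a uniform field along $y$ for a quarter of a Larmor period, which produces the transformation $W=\exp(-i\pi ZF_y/2)$. Since $e^{i\theta F_y}F_xe^{-i\theta F_y}=F_x\cos\theta+F_z\sin\theta$, we have $W^\dagger F_xW=ZF_z$. The field is then switched to the $x$ axis for a holding time $T$, and finally $W$ is undone by a pulse along $-y$. Using $Z^2=1$, the evolution of atom $\mu$ is
\begin{equation}
W^\dagger\,e^{-i\phi_\mu ZF_x}\,W=e^{-i\phi_\mu F_z},
\label{identity}
\end{equation}
where $\phi_\mu=\gamma\int_0^TB_x(\mathbf{r}_\mu(t),t)\,dt$. The holding field turns the two levels in opposite senses, but the net result is a {\it common} rotation about the optical axis. This rotation leaves Eq.~(\ref{X}) unchanged, so that $\eta=1$ for every $T$ and every function $B_x(\mathbf{r},t)$.

Geometrically, the pulse turns the quantization axis of $|a\rangle$ from $z$ to $x$, and that of $|b\rangle$ from $z$ to $-x$. Each term of Eq.~(\ref{X}) becomes a coherence between projections $m$ and $-m$ on the holding field, and these two states have equal Zeeman shifts. As $W^4=\pm1$, the last pulse may also be replaced by the remaining three quarters of the period. The sequence is then just the revival cycle of Ref.~\cite{matsukevich} in a transverse field, with a pause inserted.

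The protection does not rely on the polariton approximation. Let $\Pi_\mu$ project atom $\mu$ on its excited levels, and define $M_\mu=F_z^{(\mu)}-\Pi_\mu$. Absorption or emission of a $\sigma_+$ photon conserves $M_\mu$ for each atom separately. In the usual Maxwell-Bloch description the atoms decay independently, and each spontaneous emission operator changes one $M_\mu$ by a definite amount. The equations of motion are therefore invariant under $\exp(-i\sum_\mu\phi_\mu M_\mu)$ for arbitrary angles $\phi_\mu$. So is any initial state in which each atom is in a mixture of $F_z$ eigenstates.

After writing, the excited levels are empty and $M_\mu=F_z^{(\mu)}$. The full density operator $\varrho$ of the atoms, the light, and any system entangled with them thus obeys
\begin{equation}
e^{-i\sum_\mu\phi_\mu F_z^{(\mu)}}\,\varrho\,e^{i\sum_\mu\phi_\mu F_z^{(\mu)}}=\varrho .
\label{rho}
\end{equation}
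By Eq.~(\ref{identity}), the pause restores $\varrho$ exactly. This holds at any optical depth, detuning, pulse shape, and photon number, and for any initial Zeeman populations. It also holds for heralded excitations \cite{duan} when the write field and the detected photon have the same circular polarization about $z$. Moreover, every step commutes with $Z$. Field errors therefore cannot move atoms into $|a\rangle$, and the readout noise caused by imperfect inverting pulses \cite{heshami} is absent.

The quarter period is the shortest possible transfer. Suppose that at least two of the weights $w_m$ are nonzero, and that some uniform field $\mathbf{B}(t)$ produces rotations $W_a$ and $W_b$ after which a field along $\mathbf{n}$ changes the spin wave only by a phase. Then, for some number $k$,
\begin{equation}
(\mathbf{p}\cdot\mathbf{F})X-X(\mathbf{q}\cdot\mathbf{F})=kX,
\label{pq}
\end{equation}
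where the unit vectors $\mathbf{p}$ and $\mathbf{q}$ are defined by $\mathbf{p}\cdot\mathbf{F}=W_a^\dagger(\mathbf{n}\cdot\mathbf{F})W_a$ and $\mathbf{q}\cdot\mathbf{F}=-W_b^\dagger(\mathbf{n}\cdot\mathbf{F})W_b$. Let $m_*$ be the largest $m$ with $w_m>0$. Only the first term of Eq.~(\ref{pq}) has a matrix element between $\langle a,m_*+1|$ and $|b,m_*\rangle$, so $\mathbf{p}=\pm\hat{\mathbf{z}}$. Only the second term then contributes between $\langle a,m_*|$ and $|b,m_*-1\rangle$, so $\mathbf{q}=\pm\hat{\mathbf{z}}$. The diagonal elements give $(p_z-q_z)m=k$ for two different $m$, whence $\mathbf{p}=\mathbf{q}$ and $k=0$.

The rotations must therefore carry $\hat{\mathbf{z}}$ into two opposite directions along $\mathbf{n}$. Conversely, any such pair of rotations gives a pause. The two images of $\hat{\mathbf{z}}$ start together, and each moves with angular speed at most $\gamma|\mathbf{B}|$. It follows that
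\begin{equation}
\gamma\int|\mathbf{B}(t)|\,dt\geq\pi/2,
\end{equation}
and the pulse $W$ attains this bound.

The same criterion can be met without switching the holding field. Take a constant field along $z$ with $\omega=\gamma B$, and add a transverse field of amplitude $\Omega/\gamma$ rotating at frequency $\omega$. In the rotating frame Eq.~(\ref{H}) becomes exactly $(Z-1)\omega F_z+Z\Omega F_x$. For $\Omega=2\omega/\sqrt3$, a pulse of duration $\pi/\Omega$ turns level $|a\rangle$ by $\pi$ about $x$, and level $|b\rangle$ by $2\pi$. The axes are then opposite, and the rotating field may be switched off. A second such pulse, resumed at the phase where the first one stopped, completes the cycle up to a common rotation about $z$ and a constant phase between the levels.

We now restore the nuclear and quadratic shifts. For projection $m$ on the field direction, the Breit-Rabi energies \cite{breit} relative to their zero-field values are
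\begin{eqnarray}
E_{a,b}(m,B)&=&\gamma_nmB\pm\frac{\Delta}{2}(f_m-1),\nonumber\\
f_m&=&\sqrt{1+2m\xi/K+\xi^2},
\label{BR}
\end{eqnarray}
where $\gamma_n=g_I\mu_B$ and $\xi=2K\gamma B/\Delta$. We take Eq.~(\ref{BR}), with $m$ replaced by the projection of $\mathbf{F}$ on the field, as the Hamiltonian within each level. This is the standard description for $\xi\ll1$ and for fields that vary slowly on the scale $1/\Delta$. During the pause, component $m$ has the frequency
\begin{equation}
\nu_m(B)=E_a(m,B)-E_b(-m,B)=2\gamma_nmB+h_m(B),
\label{nu}
\end{equation}
where $h_m=\Delta(f_m+f_{-m}-2)/2$ is even in $m$.

The generating function of the Legendre polynomials shows that the coefficient of $\xi^n$ in $f_{-m}$, for $n\geq2$, is $[P_{n-2}(m/K)-P_n(m/K)]/(2n-1)$. Its modulus is at most $2/7$ for $n\geq4$. Summing the even terms gives, for $\xi\leq1/2$,
\begin{equation}
\left|h_m(B)-\kappa B^2(1-m^2/K^2)\right|\leq\kappa B^2\xi^2,
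\label{h}
\end{equation}
with $\kappa=2K^2\gamma^2/\Delta$. For $^{85}$Rb, $\gamma/2\pi=467$~kHz/G, $\gamma_n/2\pi=-411$~Hz/G, and $\kappa/2\pi=1294$~Hz/G$^2$ \cite{steck}. In a real atom a single pause thus leaves collapses and revivals that are about a thousand times slower than the original ones.

\begin{table}[t]
\caption{Sequence with two pauses and total holding time $T$. The last column gives the frequency of component $m$ of the polariton. The magnitudes $B_\pm=|\pm B\hat{\mathbf{x}}+\bm{\beta}|$ include the stray field $\bm{\beta}$.}
\label{T1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Step & Applied field & Duration & Frequency\\
\hline
Pulse $W$ & $+B\hat{\mathbf{y}}$ & $T_L/4$ & \\
Hold & $+B\hat{\mathbf{x}}$ & $T/4$ & $\nu_m(B_+)$\\
Hold & $-B\hat{\mathbf{x}}$ & $T/4$ & $\nu_{-m}(B_-)$\\
Pulse $W^{-2}$ & $-B\hat{\mathbf{y}}$ & $T_L/2$ & \\
Hold & $+B\hat{\mathbf{x}}$ & $T/4$ & $\nu_{-m}(B_+)$\\
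Hold & $-B\hat{\mathbf{x}}$ & $T/4$ & $\nu_m(B_-)$\\
Pulse $W$ & $+B\hat{\mathbf{y}}$ & $T_L/4$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

These slow collapses are removed by the sequence of Table~\ref{T1}, which adds a Hahn echo \cite{hahn} and a reversal of the holding field. The accumulated rotation is $W$ in the first pause and $W^\dagger$ in the second. Because $WF_xW^\dagger=-ZF_z$, the second pause has $m$ replaced by $-m$. Let an atom see a static stray field $\bm{\beta}$ in addition to the applied field. We disregard for now the pulse errors and the tilt of the holding field, which are bounded below.

Each magnitude $B_\pm$ occurs once with each sign of $m$, so the nuclear term cancels exactly. Since $B_+^2+B_-^2=2(B^2+\beta^2)$, component $m$ acquires the phase
\begin{eqnarray}
\Phi_m&=&\frac{T}{2}\left[h_m(B_+)+h_m(B_-)\right]\nonumber\\
&\simeq&\kappa T\,(1-m^2/K^2)\,(B^2+\beta^2),
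\label{Phi}
\end{eqnarray}
with an error bounded by Eq.~(\ref{h}). For integer $K$ and a prescribed $T$, we choose the field so that $\kappa B^2T=2\pi jK^2$, with $j$ an integer. The term in $B^2$ is then a multiple of $2\pi$ for every $m$. The remaining frequency shift is $\kappa\beta^2(1-m^2/K^2)$. For every component and every direction of $\bm{\beta}$, it is no larger than the shift $\kappa\beta^2$ of the $m=0$ clock transition of the same atom at zero bias.

To bound the remaining errors we allow $\bm{\beta}$ to depend on time, and include in it any error of the applied field. Let $U_s^0$, for $s=a,b$, be the evolution in which the pulses are perfect, and each holding field has its true magnitude but lies exactly along $\pm x$. We use two elementary facts about the operator norm. The evolutions generated by $H$ and $H'$ differ by at most $\int\|H-H'\|\,dt$, and the errors of successive steps at most add.

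During a pulse, let $B'$ be the magnitude of the total field. From $0\leq f_m-1-m\xi/K\leq\xi^2/2$, the true Hamiltonian of level $s$ differs from the ideal one by at most $F_s(\gamma\beta+|\gamma_n|B')+\kappa B'^2/2$.

During a hold, let the field direction $\mathbf{n}(t)$ start at an angle $\theta$ from its nominal axis and trace a path of length $\ell=\int|\dot{\mathbf{n}}|\,dt$. We pass to a frame that is initially tilted by $\theta$ and then follows $\mathbf{n}$ with angular velocity $\mathbf{n}\times\dot{\mathbf{n}}$. In this frame the Hamiltonian differs from that of $U_s^0$ by a term of norm $F_s|\dot{\mathbf{n}}|$. The initial and final changes of frame differ from the identity by at most $F_s\theta$ and $F_s(\theta+\ell)$. The error of the hold is therefore at most $2F_s(\theta+\ell)$.

Adding the errors of the two levels, with $F_a+F_b=2I$, we find $\|U_aXU_b^\dagger-U_a^0XU_b^{0\dagger}\|_2\leq\epsilon$, where
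\begin{eqnarray}
\epsilon&=&4I\sum_{\rm holds}(\theta+\ell)\nonumber\\
&&+\int_{\rm pulses}\left[2I(\gamma\beta+|\gamma_n|B')+\kappa B'^2\right]dt .
\label{eps}
\end{eqnarray}
The evolution $U^0$ multiplies component $m$ by $e^{-i\Phi_m}$, where $\Phi_m$ is the time integral of the frequencies in Table~\ref{T1}. Let $\delta$ be the largest distance of any $\Phi_m$ from a multiple of $2\pi$, and let both $\epsilon$ and $\delta$ be maximized over the atoms and the field histories. Then $Y=U_aXU_b^\dagger$ satisfies $\|Y-X\|_2\leq\epsilon+\delta$. Using $\mathrm{Re}\,\mathrm{Tr}\,X^\dagger Y=1-\|Y-X\|_2^2/2$ in Eq.~(\ref{eta}), we obtain
\begin{equation}
\sqrt{\eta}\geq1-\frac12(\epsilon+\delta)^2 .
\label{bound}
\end{equation}
For a static stray field and stationary atoms, $\ell=0$ and $\epsilon$ is {\it independent of the storage time}. The derivation used only that $X$ is diagonal in $m$. By Eq.~(\ref{rho}) this is true throughout the sample at any optical depth.

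As an example we take $^{85}$Rb at $B=0.47$~G, the field of Ref.~\cite{matsukevich}, with square pulses of total duration $T_L=4.6~\mu$s. The choice $j=32$ gives $T\simeq1.0$~s. We allow any static stray field with $\beta\leq1$~mG, and in addition a static relative error of $10^{-5}$ in $B$. The four holds have $\sin\theta\leq\beta/B$ and contribute 0.085 to $\epsilon$, and the pulses contribute 0.103. The stray field, the error in $B$, and the remainder in Eq.~(\ref{h}) contribute 0.008, 0.036, and less than 0.001 to $\delta$. Hence $\epsilon+\delta<0.24$ and
\begin{equation}
\eta>0.94
\end{equation}
after one second. A spread of 1~mG damps the ordinary revivals on the time scale $1/2\gamma\beta\simeq0.2$~ms. Finite switching times may be counted as part of the pulses, and each extra microsecond adds about 0.02 to $\epsilon$.

An echo alone would also refocus a static gradient, but it cannot refocus rapid noise, whether this comes from the field source or from atomic motion through the gradient. Here the pause is essential. Weak white noise along the holding field reduces $\eta$ at an initial rate proportional to the weighted mean square of the frequency derivatives. This is $4\gamma^2\sum_mw_mm^2$ for ordinary storage in a field along $z$, with or without echo pulses. For the holds of Table~\ref{T1}, Eq.~(\ref{nu}) gives instead
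\begin{equation}
4\sum_mw_m\left[\gamma_n^2m^2+\kappa^2B^2(1-m^2/K^2)^2\right],
\end{equation}
since the cross terms cancel between the two signs of $m$. In our example the two sums over $m$ are $\sum_mw_mm^2=2.68$ and $\sum_mw_m(1-m^2/9)^2=0.526$. The decay rate is reduced by a factor of $9\times10^5$.

The pause also benefits pumped memories. The 92\% efficient cesium memory of Hsiao {\it et al.} uses co-circular fields and atoms pumped toward $|b,m=3\rangle$ \cite{hsiao}. This gives the strongest signal transition, but also the most field-sensitive of the coherences in Eq.~(\ref{X}). One pulse $W$ converts it to the pair with projections $3$ and $-3$, which no two-photon transition can address directly. By Eqs.~(\ref{nu}) and (\ref{h}) its frequency is stationary at $B=|\gamma_n|m/[\kappa(1-m^2/K^2)]$. With $K=4$, $\gamma_n/2\pi=-558$~Hz/G, and $\kappa/2\pi=427$~Hz/G$^2$ \cite{steck}, this field is 9.0~G, and the residual quadratic coefficient is 187~Hz/G$^2$. The corresponding values are 401~Hz/G$^2$ for the best insensitive pair directly accessible in Cs, and 431~Hz/G$^2$ for the magic pair of $^{87}$Rb \cite{harber}. The curvature is thus halved, while the full optical depth of the stretched state is retained.

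These results are theoretical and concern magnetic dephasing only. Motional dephasing, trap light shifts, and collisions require their usual separate treatment. Transverse noise near the Larmor frequency is not suppressed. The $\beta^2$ term of Eq.~(\ref{Phi}) also remains, whereas continuous dressing can cancel the curvature for a single pair of states \cite{sarkany}.

In summary, we have shown that the collapse and revival cycle of a dark-state polariton can be paused by a magnetic pulse of minimal area. The pause protects every Zeeman component at once, and it is exact for the full quantum state when the Land\'{e} factors are opposite. With the Breit-Rabi corrections included, two pauses give an unpolarized ensemble the quadratic stray-field dependence of a clock transition.

\end{document}
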